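\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\title{The Distribution of Integers in a Totally Real Field of Any Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_a$ be the error in the geometric estimate for the number of totally positive integers of trace $a$ in a totally real field of degree $n$. Mao found an asymptotic formula for the logarithmic Riesz means of $E_a$ of order $k$ when $n=3$ and $k\ge3$. We obtain an asymptotic expansion in every degree $n\ge3$ and for every real $k\ge n-2$. Its coefficients come from Gr\"ossencharacter $L$-functions. For cubic fields we show that Mao's formula is true for all $k\ge1$ and false for $0\le k<1/2$, which settles it for every integer order.
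\end{abstract}

\maketitle

\section{Introduction}

For a real quadratic irrational $\theta$, Hecke \cite{hecke} estimated the sums $\sum_{m\le X}(\{m\theta\}-\frac12)$ by expanding the associated Dirichlet series in terms of $L$-functions with Gr\"ossencharacters. Behnke \cite{behnke} and Ash--Friedberg \cite{AF} carried the method over to a totally real field $K$ of degree $n$, where a lattice point error takes the place of the fractional part. Let $O_K$ be the ring of integers, $D$ the discriminant, and $\Tr(O_K)=\kappa\ZZ$ with $\kappa>0$. For $a\ge1$ let $N_a$ count the totally positive $\alpha\in O_K$ of trace $a$. These are lattice points in a simplex, whose volume suggests the estimate
\[
r_a=\frac{\kappa a^{n-1}}{(n-1)!\sqrt D}\quad\text{if }\kappa\mid a,\qquad r_a=0\quad\text{otherwise}.
\]
Put $E_a=N_a-r_a$ and $\varphi(s)=\sum_{a\ge1}E_aa^{-s}$.

Behnke and Ash--Friedberg continue $\varphi(s)$ to $\Re s>0$ and bound $\sum_{a\le X}E_a$ by powers of $X$. For $n\ge3$ the poles of the terms of their expansion accumulate on the line $\Re s=0$. Mao \cite{mao} (see also \cite{thesis}) considered the weighted sums
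\[
S_k(X)=\sum_{a\le X}E_a\log^k\Bigl(\frac Xa\Bigr)
\]
and proved, for cubic $K$ and integers $k\ge3$, that
\begin{equation}\label{mao}
S_k(X)=\frac{c_1}{k+1}(\log X)^{k+1}+O\bigl((\log X)^k\bigr),
\end{equation}
where $c_1$ is given by values of $L$-functions at $1$. Mao's proof crosses the line $\Re s=0$ term by term and sums the residues with the help of Baker's theorem. It needs $k$ large to offset the growth of $\varphi$. It needs $n=3$ because in higher degree the poles are located by determinants in logarithms of units, to which Baker's theorem does not apply. The extension to higher degree is left open in \cite{mao}.

We do not cross the line of poles. Instead we split the weight into two parts. The part near $a=X$, where the weight is not smooth, is treated by Poisson summation, and this gives the range of $k$. The smooth part is treated by a Mellin integral on the line $\Re s=1/\log X$. There we need to know only that not too many poles of one term lie very close to $s=0$, and we prove this by a transcendence argument.

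Let $d=d(n)$ be the largest integer with $2d(d+1)<n$, and put $d=1$ for $n=3,4$. Thus $d\ge1$ and $d\sim\sqrt{n/2}$. We prove the following.

\begin{mainthm}
Let $K$ be a totally real field of degree $n\ge3$. There are constants $c_j$, depending only on $K$, such that the following hold.
\begin{enumerate}
\item[(i)] If $n\ge4$, then for every real $k\ge n-2$,
\[
S_k(X)=\sum_{j=0}^{n-1}\frac{\Gamma(k+1)\,c_j}{\Gamma(k+j+1)}(\log X)^{k+j}+O\bigl((\log X)^{k+n-3-d}\bigr).
\]
\item[(ii)] If $n=3$, then for every real $k\ge1$,
\[
S_k(X)=\sum_{-k<j\le1}\frac{\Gamma(k+1)\,c_j}{\Gamma(k+j+1)}(\log X)^{k+j}+O(\log X).
\]
\item[(iii)] If $n=3$ and $0\le k<1$, then for all real $c,c'$,
\[
S_k(X)-c(\log X)^{k+1}-c'(\log X)^k\ne o\bigl((\log X)^{1-k}\bigr).
\]
\end{enumerate}
Let $r$ be the largest number of real embeddings whose product is positive on every unit. Then $c_j=0$ for $j\ge\max(r,1)$, and if $r>0$,
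\begin{equation}\label{lead}
c_{r-1}=\frac{n^{r-1}\sqrt D}{2^{2n-r-1}\pi^rR}\sum_{v\ \mathrm{good},\ |v|=r}L^\vee(1,v),
\end{equation}
where $R$ is the regulator. This number is positive if $K$ has class number one.
\end{mainthm}

The good sign characters $v$ and the series $L^\vee$ are defined in Section 2. By (ii) and (iii), for every totally real cubic field the formula \eqref{mao} holds when $k\ge1$ and fails when $0\le k<1/2$. For $k=0$ even the statement $S_0(X)=c\log X+o(\log X)$ is false. For the orders treated in \cite{mao}, the lower terms in (ii) are already indicated in \cite[\S4]{mao}.

Two questions remain. We do not decide \eqref{mao} for $1/2\le k<1$, nor whether the range $k\ge n-2$ is optimal for $n\ge4$. Also, (i) gives only an upper bound when $r<n-1-d$. Theorem \ref{thmp} reduces its error to $O((\log X)^{n-2})$ under a Diophantine hypothesis that we can prove only for $n=3$.

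In the quadratic case, means of Hecke's sums were studied by Beck \cite{beck}. Lattice points in algebraic polytopes were studied by Skriganov \cite{skr98,skr26} and Borda \cite{borda}. Their individual estimates for algebraic polytopes use the theorems of Roth and Schmidt and lose at least a factor $X^\epsilon$, so they do not detect terms of logarithmic size. Our dyadic use of Poisson summation is modelled on Skriganov's treatment of admissible lattices \cite{skr95}.

Section 2 recalls the expansion of $\varphi(s)$ and computes the leading coefficient. Section 3 estimates sums of $E_a$ over short intervals, and Section 4 contains the transcendence argument. We prove (i) and (ii) in Section 5 and (iii) in Section 6. Section 7 gives two examples.

\section{The Dirichlet Series of a Totally Real Field}

We embed $K$ in $\RR^n$ and write $\alpha_1,\dots,\alpha_n$ for the conjugates of $\alpha$. The lattice dual to $O_K$ is the inverse different $\dd^{-1}$. Its nonzero elements satisfy $|\Nm\xi|\ge1/D$, and $\dd^{-1}\cap\QQ=\kappa^{-1}\ZZ$. Let $\UU$ be the group of totally positive units. Fix a basis of $\UU$, and let $\|u\|$ be the largest absolute value of the exponents of $u$ in this basis. We write
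\[
\jb x=1+|x|,\qquad e(x)=e^{2\pi ix},\qquad s=\sigma+it,\qquad \ell=\log X\quad(X\ge3).
\]
Implied constants may depend on $K$, $k$ and fixed test functions. Comparing a lattice point count with a volume gives the trivial bound $E_a\ll a^{n-2}$.

Consider the characters
\[
\lambda(x)=\prod_{j=1}^n\sgn(x_j)^{e_j}|x_j|^{i\tau_j},\qquad e_j\in\{0,1\},\quad\tau\in\RR^n,\quad\sum_j\tau_j=0.
\]
As in \cite{AF,mao}, $\lambda$ is \emph{good} if it is trivial on $O_K^\times$. The parameters $\tau$ of good characters lie in a lattice of rank $n-1$. We put $|\tau|=\sum|\tau_j|$. For good $\lambda$ let $L(w,\lambda)=\sum\lambda(\alpha)|\Nm\alpha|^{-w}$, summed over the nonzero principal ideals $(\alpha)\subset O_K$. Set
\[
\varphi_\lambda(s)=\frac{L(s/n,\lambda)}{2^{n-1}nR\,\Gamma(s)}\prod_{j=1}^n\Gamma\Bigl(\frac sn-i\tau_j\Bigr),\qquad
Z(s)=\frac{\kappa^{n-s}\zeta(s-n+1)}{(n-1)!\sqrt D}.
\]

\begin{prop}[Ash--Friedberg]\label{AFprop}
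The function $\varphi$ is holomorphic for $\sigma>0$, has polynomial growth in closed vertical strips of this half plane, and satisfies there
\[
\varphi(s)=\sum_{\lambda\ \mathrm{good}}\varphi_\lambda(s)-Z(s).
\]
\end{prop}

\begin{proof}
See \cite[Prop.~4.1 and \S8]{AF}, restated in \cite[\S2]{mao}, where $\tau=2\pi\mu$. To fix the normalization, we recall that $\sum_\lambda\varphi_\lambda(s)$ is the Fourier expansion at $y=1$ of $\sum_{\alpha y>0}\Tr(\alpha y)^{-s}$ on the group $\{|\Nm y|=1\}/O_K^\times$, which has volume $2^{n-1}R$.
\end{proof}

\begin{lemma}\label{phibound}
Let $\lambda$ be good and $z_j=s-in\tau_j$. For $|\sigma|\le1$ and $|t|\le1$,
\begin{equation}\label{near}
\varphi_\lambda(s)\ll e^{-|\tau|/2}\,|s|\prod_{j=1}^n\bigl(1+|z_j|^{-1}\bigr).
\end{equation}
There is a constant $C$ such that, for all real $T$,
\begin{equation}\label{mean}
\int_T^{T+1}|\varphi_\lambda(1/\ell+it)|\,dt\ll\ell^{\,n-2}\jb T^C e^{-\max(0,|\tau|-2|T|)/2}.
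\end{equation}
\end{lemma}

\begin{proof}
The function $L(w,\lambda)$ is an average of Hecke $L$-functions unramified at the finite places. By the convexity bound it is $O((1+|w|+|\tau|)^C)$ for $|\Re w|\le1/3$. Since $\sum\tau_j=0$, we have $\sum_j|t/n-\tau_j|\ge\max(|t|,|\tau|-|t|)$. Stirling's formula now gives, for $|\sigma|\le1$ and a larger $C$,
\[
\varphi_\lambda(s)\ll(1+|t|+|\tau|)^Ce^{-\max(0,|\tau|-2|t|)}\,|s|\prod_j\bigl(1+|z_j|^{-1}\bigr).
\]
This contains \eqref{near}. Since $\sum z_j=ns$, some $|z_j|$ is at least $|s|$. Hence
\[
|s|\prod_j\bigl(1+|z_j|^{-1}\bigr)\ll\jb t\Bigl(1+\sum_j|z_j|^{1-n}\Bigr).
\]
On $\sigma=1/\ell$ we have $\int_\RR|z_j|^{1-n}dt\ll\ell^{n-2}$, because $n\ge3$. This proves \eqref{mean}.
\end{proof}

A character with $\tau=0$ is called a sign character and is denoted by $v$. Its weight is $|v|=\sum e_j$. If $v$ is good, then $|v|$ is even, since $v(-1)=1$. The number $r$ of the Main Theorem is the largest weight of a good $v$. Put
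\[
\varphi_0(s)=\sum_{v\ \mathrm{good}}\varphi_v(s)-Z(s).
\]
In $|\sigma|\le1$ this function has no pole except possibly $s=0$. \emph{For $j\ge0$ we define $c_j$ as the coefficient of $s^{-j}$ in the Laurent series of $\varphi_0$ at $0$.} Finally, let
\[
L^\vee(w,v)=(-1)^{|v|/2}\sum_{0\ne(\xi)\subset\dd^{-1}}v(\xi)\,(D|\Nm\xi|)^{-w}.
\]

\begin{prop}
We have $c_j=0$ for $j\ge\max(r,1)$, and \eqref{lead} holds if $r>0$. If the class number is one, then $L^\vee(1,v)=L(1,v)>0$ for every good $v\ne1$.
\end{prop}

\begin{proof}
Let $h=|v|$ and $\gamma_v(w)=(D\pi^{-n})^{w/2}\Gamma(\frac w2)^{n-h}\Gamma(\frac{w+1}2)^h$. Hecke's functional equation is
\[
\gamma_v(w)L(w,v)=\gamma_v(1-w)L^\vee(1-w,v).
\]
For $v=1$ it shows that $L(w,v)$ vanishes to order $n-1$ at $0$, so $\varphi_v$ is regular at $0$. For $v\ne1$ the function $L^\vee$ is entire, and
\[
L(w,v)=(w/2)^{n-h}\bigl(\pi^{-h}\sqrt D\,L^\vee(1,v)+O(w)\bigr).
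\]
Therefore
\[
\varphi_v(s)=\frac{n^{h-1}\sqrt D\,L^\vee(1,v)}{2^{2n-h-1}\pi^hR}\,s^{1-h}+O(|s|^{2-h}),
\]
which gives the first two assertions. If the class number is one, then $L(w,v)=\zeta_{K'}(w)/\zeta_K(w)$ for a quadratic extension $K'/K$. Its root number is thus $1$, so $L^\vee=L$, and its value at $1$ is positive.
\end{proof}

\begin{rmk}
For $n=3$, $r=2$ and class number one, \eqref{lead} is the constant $\frac{3\sqrt D}{8\pi^2R}\sum L(1,v)$ of \cite{mao}. In general the functional equation involves the class of the different and a sign, so $L(1,v)$ should be read there as $L^\vee(1,v)$.
\end{rmk}

\section{Sums over Short Intervals}

For a smooth function $g$ supported in $[1/2,2]$, put
\[
T_g(X)=\sum_aE_a\,g(a/X),\qquad G_g(\eta)=\int_{\RR_+^n}g(\Tr x)\,e(-x\cdot\eta)\,dx,
\]
and $\hat g(u)=\int g(t)e(-ut)\,dt$. A \emph{box} always has sides parallel to the axes.

\begin{lemma}\label{box}
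A box of volume $V$ contains $O(1+V)$ points of $\dd^{-1}$. For $b_1,\dots,b_n>0$,
\[
\sum_{0\ne\alpha\in O_K}\prod_j\jb{b_j\alpha_j}^{-n-1}\ll(b_1\cdots b_n)^{-1}.
\]
\end{lemma}

\begin{proof}
A box of volume less than $1/D$ contains at most one point of $\dd^{-1}$, as we see from the norm of a difference. This gives the first claim. For the second, multiply $\alpha$ by a suitable unit, so that we may assume $b_j\asymp b=(b_1\cdots b_n)^{1/n}$ for all $j$. The sum is then $\ll\sum_{\alpha\ne0}(1+b|\alpha|)^{-n-1}\ll b^{-n}$.
\end{proof}

\begin{lemma}\label{divdiff}
Suppose that $|\hat g^{(i)}|\ll\Phi$ for $0\le i<n$, where $\Phi(u)\asymp\Phi(u')$ whenever $|u-u'|\le1$. Then
\[
G_g(\eta)\ll\sum_j\Phi(\eta_j)\prod_{l\ne j}\jb{\eta_l-\eta_j}^{-1}.
\]
\end{lemma}

\begin{proof}
Write $x=ty$ with $y$ in the standard simplex. Then $G_g(\eta)=(-2\pi i)^{1-n}\int\hat g^{(n-1)}(y\cdot\eta)\,dy$. By the Hermite--Genocchi formula, the integral is the divided difference $\hat g[\eta_1,\dots,\eta_n]$. We bound divided differences by induction on the number of nodes. If the nodes lie in an interval of length $1$, the integral formula suffices. Otherwise let $\eta_a$ and $\eta_b$ be the extreme nodes. The divided difference is $(\eta_b-\eta_a)^{-1}$ times the difference of the two obtained by omitting $\eta_a$ and $\eta_b$. Since $|\eta_b-\eta_a|\gg\jb{\eta_l-\eta_j}$ for all $l,j$, the claim follows.
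\end{proof}

The Poisson series for $T_g$ does not converge absolutely, so we truncate it. Put $q=(n+1)^2$.

\begin{prop}\label{poisson}
Let $2\le Y\le X$, and suppose that $g^{(i)}\ll_iY^i$ for all $i\ge0$. Then
\[
T_g(X)=\frac{X^n}{\sqrt D}\sum_{\xi\in\dd^{-1}\setminus\QQ}W(X\xi)\,G_g(X\xi)+O\bigl(\ell^{\,n-2}+\log^nY\bigr).
\]
Here $0\le W\le1$, and for constants $c,C>0$ we have $W(\eta)=1$ if $\prod\jb{\eta_j}\le cY^qX^n$ and $W(\eta)=0$ if $\prod\jb{\eta_j}\ge CY^qX^n$.
\end{prop}

\begin{proof}
Let $\psi_0$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $m\ge1$ put $\psi_m(u)=\psi_0(2^{-m}u)-\psi_0(2^{1-m}u)$. For $m\in\ZZ_{\ge0}^n$ put $\Psi_m(\eta)=\prod\psi_{m_j}(\eta_j)$ and $|m|=\sum m_j$. Let $F(x)=g(\Tr x)\mathbf 1_{\RR^n_+}(x)$, and let $F_m$ be the Schwartz function with Fourier transform $G_g\Psi_m$.

The sum of the $F_m$ over $m\in[0,M]^n$ is the convolution of $F$ with a Schwartz approximate identity. The function $F$ is bounded, has compact support, and is continuous at $\alpha/X$ for $0\ne\alpha\in O_K$, since no conjugate of $\alpha$ vanishes. Hence
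\[
\sum_aN_a\,g(a/X)=\lim_{M\to\infty}\sum_{m\in[0,M]^n}\ \sum_{\alpha\ne0}F_m(\alpha/X).
\]
Call $m$ \emph{low} if $2^{|m|}\le Y^qX^n$ and \emph{high} otherwise. The function $W=\sum_{m\text{ low}}\Psi_m$ has the stated properties.

\emph{High terms.} If $\Theta$ is smooth with compact support, then integrating by parts $\beta_j+1$ times in each $x_j$ with $|\eta_j|\ge1$ gives
\[
\int_{\RR_+^n}x^\beta\Theta(x)e(-x\cdot\eta)\,dx\ll\|\Theta\|_{C^{|\beta|+n}}\prod_j\jb{\eta_j}^{-1-\beta_j}.
\]
Writing $g(\Tr x)=\sum_jx_j\,g(\Tr x)/\Tr x$, we deduce that
\[
\partial^\beta G_g(\eta)\ll Y^{|\beta|+n+1}\prod_j\jb{\eta_j}^{-1-\beta_j}\sum_j\jb{\eta_j}^{-1}.
\]
Using this with all $\beta_j\le n+1$ in the inversion formula, we get
\[
F_m(x)\ll Y^q\,2^{-\min_jm_j}\prod_j\jb{2^{m_j}x_j}^{-n-1}.
\]
By Lemma \ref{box}, $\sum_{\alpha\ne0}|F_m(\alpha/X)|\ll Y^qX^n2^{-|m|}2^{-\min_j m_j}$. Since $\sum_{|m|=h}2^{-\min_j m_j}\ll(h+1)^{n-2}$, the high terms contribute $O(\ell^{n-2})$.

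\emph{Low terms.} By Poisson summation they contribute
\[
\frac{X^n}{\sqrt D}\sum_{\xi\in\dd^{-1}}W(X\xi)G_g(X\xi)-\sum_{m\text{ low}}F_m(0).
\]
Here $F_m(0)=\int_{\RR_+^n}g(\Tr x)\prod\hat\psi_{m_j}(x_j)\,dx$. The functions $\hat\psi_h$ are even and bounded in $L^1$. For $h\ge1$ we have $\int_0^\infty\hat\psi_h=\psi_h(0)/2=0$ and $\int|x\hat\psi_h(x)|\,dx\ll2^{-h}$. The mean value theorem, in a variable with the largest $m_j$, gives $F_m(0)\ll\min(1,Y2^{-\max_j m_j})$. Thus $\sum_m|F_m(0)|\ll\log^nY$.

\emph{Rational frequencies.} For rational $\xi$ we have $G_g(X\xi)=\int g(t)\frac{t^{n-1}}{(n-1)!}e(-X\xi t)\,dt$. Poisson summation in one variable gives
\[
\frac{X^n}{\sqrt D}\sum_{\xi\in\kappa^{-1}\ZZ}G_g(X\xi)=\sum_ar_a\,g(a/X).
\]
If $W(X\xi)\ne1$ for such a $\xi$, then $|\xi|\gg Y$, and $G_g(X\xi)\ll(Y/X|\xi|)^{n+2}$. So inserting $W$ changes the left side by $O(Y/X^2)$. This completes the proof.
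\end{proof}

\begin{prop}\label{short}
In Proposition \ref{poisson}, suppose also that $g$ is supported in an interval of length $O(1/Y)$. Then
\[
T_g(X)\ll Y^{n-2}+\ell\,(Y+\ell)^{n-3}\log Y.
\]
\end{prop}

\begin{proof}
The error term in Proposition \ref{poisson} is acceptable. Lemma \ref{divdiff} applies with $\Phi(u)=Y^{-1}\jb{u/Y}^{-A}$ for any $A$. Put $\eta=X\xi$. By symmetry it suffices to treat the term $j=1$ of that lemma, and those $\xi$ for which $|\eta_l-\eta_1|$ is largest at $l=n$. Divide these $\xi$, with $W(\eta)\ne0$, into blocks
\[
U\le Y+|\eta_1|<2U,\qquad B_l\le\jb{\eta_l-\eta_1}<2B_l\quad(2\le l\le n),
\]
where $U/Y$ and the $B_l$ are powers of $2$. The image of $\dd^{-1}$ in $\RR^n/\RR(1,\dots,1)$ is discrete, and $\xi\notin\QQ$. Hence $B_n\gg X\ge Y$. Let $\NN$ be the number of points in a block, and put
\[
V=X^{-n}U\prod_{l=2}^n\max(U,B_l).
\]
A nonempty block satisfies
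\[
1\ll V\ll U^{n+q},\qquad\NN\ll V.
\]
Indeed, $1/D\le|\Nm\xi|\ll V$. The upper bound for $V$ follows from $\max(U,B_l)\ll U\jb{\eta_l}$ and $W(\eta)\ne0$, and the bound for $\NN$ follows from Lemma \ref{box}. In particular each $B_l$ takes $O(\log XU)$ values.

As $\max(U,B_n)\ll B_nU/Y$, the block contributes
\begin{equation}\label{block}
\ll\Bigl(\frac YU\Bigr)^{A-1}\frac{X^n\NN}{UB_2\cdots B_n}\ll\Bigl(\frac YU\Bigr)^{A-2}\frac{\NN}{V}\prod_{l=2}^{n-1}\max\Bigl(1,\frac U{B_l}\Bigr).
\end{equation}
When $U,B_2,\dots,B_{n-1}$ are fixed, $V$ lies in one of $O(\log U)$ dyadic intervals, and each interval arises from $O(U/Y)$ values of $B_n$. We absorb the factor $U/Y$ in the first factor of \eqref{block}, which we omit for the moment. Let $b=\max(B_2,\dots,B_{n-1})$.

Suppose first that $b>U$. We use $\NN\ll V$. The sum over $B_n$ gives $O(\log U)$, and the sum over $b$ gives $O(\log XU)$. Each of the other $n-3$ sums gives $O(U+\log XU)$. The total is
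\[
\ll(U+\log XU)^{n-3}\log(XU)\log U.
\]

Now let $b\le U$, and put $\rho=\max\bigl(b,\,U\min(1,V^{-1/(n-1)})\bigr)$. Cut the range of $\eta_1$ into $O(U/\rho)$ intervals of length $\rho$. For each of them, $\xi$ lies in a box of volume $O((\rho/U)^{n-1}V)$. By Lemma \ref{box},
\[
\NN\ll\frac U\rho+\Bigl(\frac\rho U\Bigr)^{n-2}V\ll V^{1/(n-1)}+\Bigl(\frac bU\Bigr)^{n-2}V.
\]
So $\NN/V\ll V^{-1/2}+b/U$. Summing first over $B_n$, we obtain
\[
\ll\sum_{B_2,\dots,B_{n-1}\le U}\Bigl(1+\frac bU\log U\Bigr)\prod_{l=2}^{n-1}\frac U{B_l}\ll U^{n-2}+U^{n-3}\log^2U\ll U^{n-2}.
\]
Finally we restore the factor $(Y/U)^{A-3}$ and sum over $U$, with $A$ large.
\end{proof}

\section{Small Exponents of Gr\"ossencharacters}

The poles of $\varphi_\lambda$ on $\sigma=0$ are among the points $in\tau_j$. The following condition limits how many of them can be close to $0$.

\begin{itemize}
\item[$(\mathrm H_p)$] For every $\epsilon>0$ there is $c\in(0,1]$ such that, for each good $\lambda$ with $\tau\ne0$, at most $p$ indices $j$ satisfy $|\tau_j|<ce^{-\epsilon|\tau|}$.
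\end{itemize}

\begin{prop}\label{trans}
Every totally real field of degree $n\ge3$ satisfies $(\mathrm H_p)$ with $p=n-2-d$.
\end{prop}

The proof follows Waldschmidt's method for exponentials in several variables \cite{W81,W97}, with Laurent's interpolation determinants (see \cite{Wbook}). We quote two results.

\begin{thm}[Baker's theory; see \cite{BW}]\label{baker}
Let $\alpha,\alpha'$ be multiplicatively independent positive algebraic numbers. There is $C$ such that $|b\log\alpha-b'\log\alpha'|\ge(2+|b|+|b'|)^{-C}$ for all integers $b,b'$, not both zero.
\end{thm}

\begin{thm}[Masser \cite{masser}, Philippon \cite{phil}; see {\cite[Thm.~5.1]{Wbook}}]\label{zero}
Let $\Sigma\subset(\CC^\times)^d$ be a finite set containing the identity, and let $\Sigma[d]$ be the set of products of $d$ elements of $\Sigma$. Suppose that a nonzero polynomial of degree at most $T\ge1$ in each variable vanishes on $\Sigma[d]$. Then there is a connected algebraic subgroup $H$ of codimension $h\ge1$ with $\#(\Sigma H/H)\ll_dT^h$.
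\end{thm}

We also need a rank estimate. It is a form of the uncertainty inequality for finite groups (compare \cite{mesh}).

\begin{lemma}\label{rank}
Let $\chi^1,\dots,\chi^h\in\ZZ^n$ be linearly independent vectors with coordinate sum $0$, all supported in a set $J$. Then the image of $\UU$ under $u\mapsto\bigl(\prod_ju_j^{\chi^i_j}\bigr)_{i\le h}$ has rank at least $hn/\#J$.
\end{lemma}

\begin{proof}
The Galois group of the normal closure of $K$ permutes the coordinates transitively. Let $\mathcal V\subset\RR^n$ be spanned by the $\chi^i$, and $\mathcal W$ by all their Galois translates. If $u$ is in the kernel, then conjugating the relations shows that $(\log u_j)_j$ is orthogonal to $\mathcal W$. Since $\mathcal W$ lies in the hyperplane $\sum x_j=0$, the image has rank at least $\dim\mathcal W$.

The orthogonal projection $P_{\mathcal W}$ commutes with the Galois group, so all its diagonal entries equal $\dim\mathcal W/n$. Therefore
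\[
h=\sum_{j\in J}(P_{\mathcal V})_{jj}\le\sum_{j\in J}(P_{\mathcal W})_{jj}=\frac{\#J\cdot\dim\mathcal W}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Fix $\epsilon>0$ and a set $J=\{j_0,\dots,j_d\}$ of $d+1$ indices. It suffices to show that only finitely many good $\lambda$ satisfy
\begin{equation}\label{tiny}
|\tau_j|\le e^{-\epsilon|\tau|}\quad\text{for all }j\notin J.
\end{equation}
For then no good $\lambda$ has $\tau\ne0$ supported in $J$, since all its powers would satisfy \eqref{tiny}. The finitely many exceptions can therefore be absorbed in $c$.

Suppose that \eqref{tiny} holds with $M=|\tau|$ large. For $u\in\UU$ put
\[
\gamma(u)=(u_{j_i}/u_{j_0})_{1\le i\le d},\qquad x(u)=\log\gamma(u)\in\RR^d,\qquad m(u)=\frac1{2\pi}\sum_j\tau_j\log u_j.
\]
As $\lambda$ is good, $m$ is a homomorphism $\UU\to\ZZ$, and $m(u)\ll M\|u\|$. Let $\tau'=(\tau_{j_1},\dots,\tau_{j_d})$. From $\sum\tau_j=0$ and \eqref{tiny} we get $|\tau'|\gg M$ and
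\begin{equation}\label{approx}
2\pi m(u)=\tau'\cdot x(u)+O(e^{-\epsilon M}\|u\|).
\end{equation}

Let $d=1$. By Lemma \ref{rank} the group $\gamma(\UU)$ has rank at least $n/2>1$. Fix $u,u'$ with $\gamma(u),\gamma(u')$ multiplicatively independent. By \eqref{approx}, $m(u)\ne0$ and $m(u)x(u')-m(u')x(u)\ll e^{-\epsilon M}$. This contradicts Theorem \ref{baker}.

Let $d\ge2$, so that $n>2d(d+1)$. Fix $\theta$ with $\frac1{d+1}<\theta<\frac1d$, and a large integer $C$. Put
\[
S=\lfloor M^\theta\rfloor,\qquad T=2(CS)^{d-1},\qquad A=CTS,\qquad N=(T+1)^d.
\]
Then $A=o(M)$ and $A^{d-1}=T^d/2<N/2$. Let
\[
\Sigma=\{\gamma(u):u\in\UU,\ \|u\|\le S,\ m(u)=0\}.
\]

Consider a connected algebraic subgroup $H\subset(\CC^\times)^d$ of codimension $h\ge1$. By Lemma \ref{rank}, the image of $\gamma(\UU)$ modulo $H$ has rank
\[
\varrho\ge hn/(d+1)>2dh\ge(d-1)h+d+1.
\]
Choose $\varrho$ basis units with independent images. Their products with exponents in $[0,S]$ have distinct images, and $m$ takes $O(MS)$ values on them. Dividing the elements of the largest fibre of $m$ by one of them, we find that
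\[
\#(\Sigma H/H)\gg\frac{S^{\varrho}}{MS}\ge S^{(d-1)h}\,\frac{S^{d+1}}M,
\]
uniformly in $H$. Since $S^{d+1}/M\to\infty$, the conclusion of Theorem \ref{zero} fails for large $M$. Hence the matrix $(\gamma^\nu)$, with $\nu\in\{0,\dots,T\}^d$ and $\gamma\in\Sigma[d]$, has a nonzero $N\times N$ minor $\Delta$.

Below, $c$ and $c'$ do not depend on $C$, and $M$ is large in terms of $C$. The entries of $\Delta$ are units of the normal closure of $K$, and all their conjugates are at most $e^{cTS}$ in absolute value. Since $\Delta$ has norm at least $1$ in absolute value,
\[
\log|\Delta|\ge-c'NTS.
\]
On the other hand, \eqref{approx} shows that for $\gamma\in\Sigma[d]$ the vector $\log\gamma$ is within $O(Se^{-\epsilon M})$ of a point $y$ of the hyperplane orthogonal to $\tau'$. We may assume that $|\nu\cdot y|\le cTS$ and $C\ge e^2c$. As $A=o(M)$, Taylor's formula gives
\[
\gamma^\nu=\sum_{i<A}\frac{(\nu\cdot y)^i}{i!}+O(e^{-A}).
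\]
The sums on the right are polynomials in $y$ of degree less than $A$ on a space of dimension $d-1$. They therefore form a matrix of rank at most $A^{d-1}<N/2$. When we expand $\Delta$ by multilinearity in the columns, each nonzero term has at least $N/2$ columns of size $O(e^{-A})$. Thus, enlarging $c'$ if necessary,
\[
\log|\Delta|\le-AN/2+c'NTS.
\]
The two bounds are incompatible for $C>4c'$.
\end{proof}

\begin{rmk}
If $n\ge4$ and the Galois group is doubly transitive, the hyperplane $\sum x_j=0$ is an irreducible representation, so $\varrho=n-1$ above. The same proof then allows $d=\lfloor\sqrt{n-3}\rfloor$ in Proposition \ref{trans}, and hence in the Main Theorem.
\end{rmk}

\section{Working with the Weighted Sum}

By Proposition \ref{trans}, the following theorem contains parts (i) and (ii) of the Main Theorem. For $n=3$ we have $p=0$, and $c_2=0$ because $r\le2$.

\begin{thm}\label{thmp}
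Let $k\ge n-2$, and suppose that $K$ satisfies $(\mathrm H_p)$. If $p\ge1$ and $n\ge4$, then
\[
S_k(X)=\sum_{j=0}^{n-1}\frac{\Gamma(k+1)\,c_j}{\Gamma(k+j+1)}\,\ell^{\,k+j}+O(\ell^{\,k+p-1}).
\]
If $p=0$, then there are also constants $c_j$ for $j<0$, depending only on $K$, such that
\[
S_k(X)=\sum_{-k<j\le n-1}\frac{\Gamma(k+1)\,c_j}{\Gamma(k+j+1)}\,\ell^{\,k+j}+O(\ell^{\,n-2}).
\]
\end{thm}

\begin{proof}
Let $f(y)=\log^k(1/y)$ for $0<y\le1$ and $f(y)=0$ for $y>1$, so that $S_k(X)=\sum E_af(a/X)$. Let $\chi$ be smooth, equal to $1$ for $y\le1/2$ and to $0$ for $y\ge3/4$. We write $f=f_0+f_1$ with $f_0=f\chi$.

\emph{The part near $a=X$.} A smooth dyadic partition of unity in the variable $1-y$ gives
\[
f_1=\sum_{Y=2^i,\ 2\le Y\le X}Y^{-k}g_Y+f_2.
\]
Here each $g_Y$ satisfies the hypotheses of Proposition \ref{short}, uniformly in $Y$, and $f_2$ is $O(X^{-k})$ and supported in $[1-2/X,1]$. By the trivial bound for $E_a$, the function $f_2$ contributes $O(X^{n-2-k})=O(1)$. As $k\ge n-2\ge1$, Proposition \ref{short} gives
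\[
\sum_aE_af_1(a/X)\ll1+\sum_YY^{-k}\bigl(Y^{n-2}+\ell(Y+\ell)^{n-3}\log Y\bigr)\ll\ell^{\,n-2}.
\]

\emph{The smooth part.} The Mellin transform $\tilde f_0(s)$ differs from $\Gamma(k+1)s^{-k-1}$ by an entire function, namely the Mellin transform of $f_1$. For $j>k+1$ the function $(y\frac d{dy})^jf_0$ is integrable against $dy/y$. So $\tilde f_0(s)\ll_j|s|^{-j}$ uniformly for $0<\sigma\le n+1$. By Mellin inversion and Proposition \ref{AFprop},
\[
\sum_aE_af_0(a/X)=\frac1{2\pi i}\int_{1/\ell-i\infty}^{1/\ell+i\infty}\varphi(s)\tilde f_0(s)X^s\,ds.
\]
On this line $|X^s|=e$. Summing \eqref{mean} over $\lambda$ shows that $\int_T^{T+1}|\varphi(1/\ell+it)|\,dt\ll\ell^{n-2}\jb T^{C'}$ for some $C'$. Thus the range $|t|\ge1$ contributes $O(\ell^{n-2})$, and so does the entire function in the range $|t|\le1$. Let $I$ be the segment from $1/\ell-i$ to $1/\ell+i$. We have shown that
\begin{equation}\label{local}
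S_k(X)=\frac{\Gamma(k+1)}{2\pi i}\int_I\varphi(s)s^{-k-1}X^s\,ds+O(\ell^{\,n-2}).
\end{equation}
We shall replace $\varphi$ by a finite Laurent series and use
\begin{equation}\label{hankel}
\frac1{2\pi i}\int_Is^{-b-1}X^s\,ds=\frac{\ell^{\,b}}{\Gamma(b+1)}+O_b(1)\qquad(b>0).
\end{equation}
For good $\lambda$ with $\tau\ne0$, let $\delta=ce^{-\epsilon|\tau|}$ be as in $(\mathrm H_p)$. We take $\epsilon$ so small that $\sum_\lambda e^{-|\tau|/2}\delta^{-2n-2k-2}$ converges.

\emph{The case $p\ge1$, $n\ge4$.} Here $k\ge2$, so $\int_I|s|^{-k}|ds|\ll\ell^{k-1}$. On $I$ we have $\varphi_0(s)=\sum_{j=0}^{n-1}c_js^{-j}+O(|s|)$. By \eqref{hankel}, $\varphi_0$ contributes the stated main term with an error $O(\ell^{k-1})$.

Now let $\tau\ne0$. For $s\in I$ with $|t|\le\delta$, all but at most $p$ of the $z_j$ satisfy $|z_j|\ge\delta$, and the others satisfy $|z_j|\ge1/\ell$. By \eqref{near}, $\varphi_\lambda(s)\ll e^{-|\tau|/2}\delta^{-n}\ell^p|s|$ there. For $|t|>\delta$ we use $|s|^{-k-1}\le\delta^{-k-1}$ and \eqref{mean}. Hence
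\[
\int_I|\varphi_\lambda(s)||s|^{-k-1}|ds|\ll e^{-|\tau|/2}\bigl(\delta^{-n}\ell^{\,k+p-1}+\delta^{-k-1}\ell^{\,n-2}\bigr).
\]
The sum over $\lambda$ is $O(\ell^{k+p-1})$, since $k+p-1\ge n-2$. This proves the first formula.

\emph{The case $p=0$.} Let $\tau\ne0$. By \eqref{near}, $\varphi_\lambda$ is holomorphic on $|s|\le\delta$, vanishes at $0$, and is $O(e^{-|\tau|/2}\delta^{-n})$ on this disc. Its $i$th Taylor coefficient is thus $O(e^{-|\tau|/2}\delta^{-n-i})$. For $i\ge1$ define $c_{-i}$ as the sum of the coefficients of $s^i$ in $\varphi_0$ and in all these $\varphi_\lambda$. The sum converges absolutely, because $\epsilon$ is arbitrary.

Put $m=\lceil k\rceil$, and let $P_\lambda$ be the Taylor polynomial of $\varphi_\lambda$ of degree $m-1$. For $s\in I$,
\[
|\varphi_\lambda(s)-P_\lambda(s)|\,|s|^{-k-1}\ll
\begin{cases}
e^{-|\tau|/2}\delta^{-n-m}|s|^{-1},&|s|\le\delta/2,\\
\delta^{-k-1}\bigl(|\varphi_\lambda(s)|+e^{-|\tau|/2}\delta^{-n-m}\bigr),&|s|>\delta/2.
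\end{cases}
\]
We integrate, using \eqref{mean} and $\int_I|ds|/|s|\ll\ell$, and sum over $\lambda$. Expanding $\varphi_0$ to the same order, we obtain
\[
\int_I\Bigl|\varphi(s)-\sum_{-k<j\le n-1}c_js^{-j}\Bigr|\,|s|^{-k-1}|ds|\ll\ell^{\,n-2}.
\]
The second formula now follows from \eqref{local} and \eqref{hankel}.
\end{proof}

\section{The Cubic Field with $k<1$}

In this section $n=3$. A unit with two nearly equal conjugates makes one term of the Poisson series large. The main work is to show that other terms do not cancel it.

\begin{prop}\label{large}
There are a smooth function $w$ supported in $[1/2,2]$ and a sequence of pairs $(X,Y)$, with $Y\to\infty$ and $\log X\asymp Y$, such that $g(t)=w(t)e(Yt)$ satisfies $|T_g(X)|\gg Y^2$.
\end{prop}

\begin{proof}
\emph{Choice of the sequence.} Apply Dirichlet's approximation theorem to the linear form $\log(u_1/u_2)$ on $\UU\cong\ZZ^2$. It gives an infinite sequence of $\varepsilon\in\UU$ with $\log(\varepsilon_1/\varepsilon_2)\ll1/\|\varepsilon\|$. For these, $|\log\varepsilon_1|\asymp\|\varepsilon\|$. Inverting $\varepsilon$ if necessary, we may assume that $Y=\log(1/\varepsilon_1)\to\infty$. Then $\varepsilon_2=\varepsilon_1(1+O(1/Y))$.

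Let $b\in\{0,1,2,3\}$ and $i\in\{1,2,3\}$. A \emph{$(b,i)$-family} is a choice of $\xi\in\dd^{-1}$ for each $\varepsilon$ in an infinite subsequence, such that $\Nm\xi$ is constant and
\[
\xi_j=\varepsilon_1^{2^b}\bigl(1+O(1/Y)\bigr)\quad\text{for both }j\ne i.
\]
For example, $\varepsilon^{2^b}$ is a $(b,3)$-family. If $\xi$ is an $(a,i)$-family and $\xi'$ is a $(b,i)$-family on the same subsequence, with $a\le b$, then eventually
\begin{equation}\label{square}
\xi'=\xi^{2^{b-a}}.
\end{equation}
Indeed, the quotient of the two sides has constant norm and bounded denominator, and two of its conjugates tend to $1$. So the third conjugate is bounded, the quotient lies in a finite set, and it is eventually $1$.

After passing to subsequences, we may assume for each pair $(b,i)$ that a family exists either on the whole sequence or on no subsequence. Let $I_b$ be the set of $i$ for which it exists. These four sets are nonempty subsets of $\{1,2,3\}$, so $I_b\subset I_0\cup\dots\cup I_{b-1}$ for some $b\ge1$. Fix this $b$, and put $X=Y\varepsilon_1^{-2^b}$. Then $\ell\asymp Y$.

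By \eqref{square}, for $i\in I_b$ the $(b,i)$-family $\xi^{[i]}$ is eventually unique, and it is eventually a square. Hence its norm $\nu_i$ is positive. Passing to a further subsequence, we may assume that the two numbers $X\xi^{[i]}_j-Y$, $j\ne i$, converge to limits $\delta_i,\delta_i'$.

\emph{The other frequencies.} Fix $w$, and apply Proposition \ref{poisson} to $g$. Its error term is $O(Y)$. Put $\eta=X\xi$ and $\zeta_j=\eta_j-Y$, so that $G_g(\eta)=G_w(\zeta)$. We consider the $\xi$ with $|\zeta_1|\le|\zeta_2|\le|\zeta_3|$; the other orderings are treated alike. Divide those with $W(\eta)\ne0$ into dyadic blocks $B_j\le\jb{\zeta_j}<2B_j$. As $\xi\notin\QQ$, we have $B_3\gg X$, and so $|\eta_3|\asymp B_3$. Put
\[
V=X^{-3}\max(Y,B_1)\max(Y,B_2)B_3.
\]
As in Proposition \ref{short}, a nonempty block has $1\ll|\Nm\xi|\ll V\ll Y^{q+2}$. So $B_2$ takes $O(\ell)$ values, and for given $B_1,B_2$ there are $O(\log Y)$ values of $V$, in geometric progression.

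Lemma \ref{divdiff} with $\Phi(u)=\jb u^{-5}$ gives $G_w(\zeta)\ll B_1^{-3}B_2^{-1}B_3^{-1}$. By Lemma \ref{box} the block has $O(1+B_1B_2B_3X^{-3})$ points. It therefore contributes
\begin{equation}\label{block2}
\ll\frac1{B_1^2}\Bigl(1+\frac{Y^2}{B_2V}+\frac YV\Bigr).
\end{equation}
The first term sums to $O(\ell\log Y)=o(Y^2)$. Let $Q$ be large and fixed. The second term, summed over the blocks with $\max(B_1,B_2,V)>Q$, gives $O(Y^2/Q)$. The third term, summed over the blocks with $\max(B_1,V)>Q$, gives $O(Y\ell/Q)=O(Y^2/Q)$.

For the rest of the third term, we claim that only $o(\ell)$ points $\xi$ have $B_1,V\le Q$. These points have bounded norm, so they fall into boundedly many classes modulo $\UU$. The quotient $u\ne1$ of two of them in the same class has $u_1=1+O(Q/Y)$. This forces $\|u\|\to\infty$ as $Y\to\infty$, and hence $|\log u_3|\to\infty$. But $\log|\eta_3|$ lies in an interval of length $O(\ell)$. The claim follows, and these blocks add $o(Y^2)$ to the third term of \eqref{block2}.

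There remain the $\xi$ with $B_1,B_2,V\le Q$, in one of the orderings. Along a subsequence, any choice of such $\xi$ is a $(b,i)$-family. So for $Q$ large and then $Y$ large, they are exactly the $\xi^{[i]}$ with $i\in I_b$. At these points $W=1$. Letting $Y\to\infty$ and then $Q\to\infty$, we conclude that
\[
T_g(X)=\frac{X^3}{\sqrt D}\sum_{i\in I_b}G_g(X\xi^{[i]})+o(Y^2).
\]

\emph{The main terms.} For $\xi=\xi^{[i]}$ we have $X^3/\zeta_i\sim Y^2/\nu_i$. Integration by parts in $x_i$ gives
\[
X^3G_w(\zeta)=\frac{Y^2}{2\pi\sqrt{-1}\,\nu_i}\iint_{\RR_+^2}w(x+y)\,e(-x\delta_i-y\delta_i')\,dx\,dy+o(Y^2).
\]
Thus $T_g(X)/Y^2$ tends to a nonzero constant times $\int w(t)\,t\,\Omega(t)\,dt$, where
\[
\Omega(t)=\sum_{i\in I_b}\frac1{\nu_i}\int_0^1e\bigl(-t(y\delta_i+(1-y)\delta_i')\bigr)\,dy.
\]
This function is entire and independent of $w$, and $\Omega(0)>0$ because every $\nu_i$ is positive. So we can choose $w$ to make the limit nonzero.
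\end{proof}

\begin{proof}[Proof of part \textup{(iii)} of the Main Theorem]
Let $0\le k<1$. Take $g,X,Y$ from Proposition \ref{large}, and put $h(x)=g(e^x)$ and
\[
\gamma(y)=\frac1{\Gamma(1+k)\Gamma(1-k)}\int_0^\infty z^{-k}h''(y+z)\,dz.
\]
The beta integral gives $h(x)=\int_x^\infty(y-x)^k\gamma(y)\,dy$. Therefore
\begin{equation}\label{invert}
T_g(X)=\int_{-\ell}^\infty S_k(e^{\ell+y})\,\gamma(y)\,dy.
\end{equation}
We have $\gamma(y)=0$ for $y\ge1$. Since $h'\ll Y$ and $h''\ll Y^2$, splitting the integral at $z=1/Y$ and integrating by parts beyond that point gives $\gamma(y)\ll Y^{k+1}$. For $y\le-2$, two integrations by parts give $\gamma(y)\ll|y|^{-2}$. Hence $\int|\gamma|\ll Y^{k+1}$. Moreover,
\[
\int_{-\ell}^\infty(\ell+y)^k\gamma(y)\,dy=h(-\ell)=0,\qquad
\int_{-\ell}^\infty(\ell+y)^{k+1}\gamma(y)\,dy=(k+1)\int_\RR h\ll1.
\]
Suppose that $S_k(e^x)=cx^{k+1}+c'x^k+o(x^{1-k})$ as $x\to\infty$. Then \eqref{invert} gives
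\[
T_g(X)=O(1)+o(\ell^{\,1-k}Y^{k+1})=o(Y^2),
\]
contrary to Proposition \ref{large}.
\end{proof}

\section{Two Examples}

Let $K$ be the cubic field of discriminant $257$. The computation in \cite[\S4]{mao} gives $c_1/4\approx0.041983745$. By part (ii),
\[
\sum_{a\le X}E_a\log\frac Xa=\frac{c_1}2\log^2X+O(\log X),\qquad\frac{c_1}2\approx0.0839675.
\]
By part (iii), the quotient $\sum_{a\le X}E_a/\log X$ has no finite limit.

Now let $K=\QQ(\sqrt2,\sqrt3)$, which has class number one and $D=48^2$. The extension $K(\sqrt{-1})/K$ is unramified at the finite places, and its character is $v=\sgn\Nm$. So $v$ is good and $r=4$. The function $L(w,v)$ is the product of the Dirichlet $L$-functions of discriminants $-3$, $-4$, $-8$ and $-24$, whence $L(1,v)=\pi^4/144$. Formula \eqref{lead} gives $c_3=8/(3R)$, and part (i) with $k=2$ becomes
\[
\sum_{a\le X}E_a\log^2\frac Xa=\frac2{45R}\log^5X+\frac{c_2}{12}\log^4X+\frac{c_1}3\log^3X+O(\log^2X).
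\]

\end{document}
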